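# The exact range of the lacunary twisted bilinear spherical maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all strong-type and weak-type bounds, in every dimension, for the lacunary twisted bilinear spherical maximal function. In particular, it maps $L^{p_1}\times L^{p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2$, exactly when $p_1,p_2>1$. The main new ingredient is an $L^1\times L^1\to L^{1/2}$ estimate, with $\delta^{-\varepsilon}$ loss, for twisted averages over the $\delta$-neighbourhood of a curved hypersurface. The same estimate extends the Christ–Durcik–Roos bounds for the triangular Hilbert transform along the parabola to $p>1/2$.

## 1. Introduction

Let $\sigma$ be normalized surface measure on $\mathbb S^{2d-1}\subset\mathbb R^d\times\mathbb R^d$, $d\ge1$. For functions on $\mathbb R^{2d}$ put
$$\mathfrak A_t(f,g)(x,y)=\int f(x+tu,y)\,g(x,y+tv)\,d\sigma(u,v),\qquad \mathfrak M_{\rm lac}(f,g)=\sup_{k\in\mathbb Z}|\mathfrak A_{2^k}(f,g)|.$$
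Throughout, $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. Dilation invariance forces this relation. *Strong type* $(p_1,p_2)$ means boundedness from $L^{p_1}\times L^{p_2}$ to $L^p$. *Weak type* means boundedness into $L^{p,\infty}$.

### Previous results

Bhojak, Choudhary and Shrivastava [BCS, Theorem 1.2] proved that $\mathfrak M_{\rm lac}$ is of strong type when $(1/p_1,1/p_2)$ lies in the interior of the convex hull of

- $(0,0)$, $(\frac12,0)$, $(\frac23,\frac23)$, $(0,\frac12)$, if $d=1$;
- $(0,0)$, $(1,0)$, $(1,\frac{d-1}d)$, $(\frac{2d}{2d+1},\frac{2d}{2d+1})$, $(\frac{d-1}d,1)$, $(0,1)$, if $d\ge2$.

Hsu and Lin [HL] proved smoothing inequalities for general plane curves and also deduced bounds for lacunary operators of this type. I know of no earlier bound for $\mathfrak M_{\rm lac}$ with $p\le\frac{2d+1}{4d}$, in any dimension.

More is known for the untwisted operator on $\mathbb R^d$,
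$$\mathcal M_{\rm lac}(\phi,\psi)(w)=\sup_k\Big|\int\phi(w+2^ku)\,\psi(w+2^kv)\,d\sigma(u,v)\Big|.$$
It is of strong type for all $p_1,p_2>1$ [CZ, BF]. For $d\geq 2$ it is of weak type $(1,q)$ when $q>d/(d-1)$ [JL], and the remaining $q>1$ are treated in [CSS] for $d\ge4$. Lee, Li, Wen and Wu [LLWW] showed that it is never of weak type $(1,1)$. Bounds for the twisted operator imply those for the untwisted one (Section 6.1).

### New results

**Theorem 1.** Let $d\ge1$.

(a) $\mathfrak M_{\rm lac}$ is of strong type $(p_1,p_2)$ if and only if $p_1>1$ and $p_2>1$.

(b) If $d\ge2$, it is of weak type $(p_1,p_2)$ if and only if $(p_1,p_2)\ne(1,1)$.

(c) If $d=1$, it is of weak type $(p_1,p_2)$ if and only if $p_1,p_2>1$ or $\{p_1,p_2\}=\{1,\infty\}$.

The failure at $(1,1)$ in (b) is a direct consequence of [LLWW]. The positive results rest on the following estimate. Write $S(\delta)$ for the closed $\delta$-neighbourhood of a set $S$.

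**Theorem 2.** Let $S$ be a compact subset of a smooth hypersurface in $\mathbb R^{2d}$ with nonvanishing Gaussian curvature. For all $\varepsilon>0$ and $0<\delta\le1$,
$$\Big\|\frac1\delta\int_{S(\delta)}|f(x+u,y)\,g(x,y+v)|\,du\,dv\Big\|_{L^{1/2}(dx\,dy)}\le C_{S,\varepsilon}\,\delta^{-\varepsilon}\|f\|_1\|g\|_1 .$$

I do not know whether the factor $\delta^{-\varepsilon}$ can be removed.

Theorem 2 also applies to the operators of Christ, Durcik and Roos [CDR],
$$\mathcal H(f,g)(x,y)={\rm p.v.}\!\int f(x+t,y)\,g(x,y+t^2)\frac{dt}t,$$
$$\mathcal P(f,g)(x,y)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x+t,y)\,g(x,y+t^2)|\,dt .$$
For $1<p_1,p_2<\infty$, they proved strong type for $\mathcal H$ when $1\le p<2$ and for $\mathcal P$ when $p\ge1$.

**Theorem 3.** The operator $\mathcal P$ is of strong type for all $1<p_1,p_2\le\infty$. The operator $\mathcal H$ is of strong type whenever $1<p_1,p_2<\infty$ and $\frac12<p<2$.

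Finally, we obtain the dimensions $d=2,3$ left open in [CSS].

**Corollary 4.** For every $d\ge2$ and $1<q\le\infty$, the operator $\mathcal M_{\rm lac}$ is of weak type $(1,q)$.

### Method and credit

To prove Theorem 2, we normalize the fibres of $f$ and $g$ to be probability densities. We then sort points by the masses of the cubes containing them at finitely many scales. Each pair of pieces has a parameter $\Theta\ge1$. Up to small losses, its average has integral at most $\Theta$ and is supported on a set of measure at most $1/\Theta$. These two factors cancel in $L^{1/2}$.

The integral bound is a version of Falconer's Fourier argument for distance sets [Fa]. Sorting by masses at several scales is a standard device in fractal geometry; see [KS]. The passage to all scales uses Bernicot's fibrewise Calderón–Zygmund decomposition [Be], along the lines of [CZ, BCS]. We also use the slicing of [JL] and localization as in [IPS]. The counterexample in (c) uses Kronecker's theorem in the manner of sweeping-out constructions in ergodic theory [A+].

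## 2. Preliminaries

A *test function* is a bounded Borel function with compact support. By monotone convergence, it suffices to prove bounds for positive operators on test functions.

For a finite measure $\mu$ on $\mathbb R^{2d}$ put
$$T_\mu(f,g)(x,y)=\int f(x+u,y)\,g(x,y+v)\,d\mu(u,v).$$
We identify an integrable function $K$ with the measure $K\,du\,dv$. By Fubini, changing $f$ or $g$ on a null set changes $T_\mu(f,g)$ only on a null set. Let $[K]_{p_1,p_2}$ be the norm of $T_K:L^{p_1}\times L^{p_2}\to L^p$. The symbols $*_1$ and $*_2$ denote convolution in $x$ and in $y$.

If $B\subset\mathbb R^d$ is a ball centred at $0$, the inequalities of Hölder and Young give
$$\big\|(|f|*_1\mathbf 1_B)(|g|*_2\mathbf 1_B)\big\|_p\le|B|^2\|f\|_{p_1}\|g\|_{p_2}.\tag{2.1}$$
So $[K]_{p_1,p_2}<\infty$ when $K$ is bounded with compact support.

For such $K$, the function $\log[K]_{p_1,p_2}$ is convex in $(1/p_1,1/p_2)$. This is the bilinear Riesz–Thorin theorem, which remains valid for $p<1$. Indeed, for the usual analytic families of simple functions, $\log|T_K(f_\zeta,g_\zeta)(x,y)|$ is subharmonic and bounded above in the strip. Majorize it by its Poisson integral, apply Jensen's inequality on each boundary line, and apply Hölder's inequality in $(x,y)$.

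A *curved measure* is a smooth compactly supported density times surface measure on a smooth hypersurface in $\mathbb R^{2d}$ with nonvanishing Gaussian curvature. We use the following known results.

**(F1)** A curved measure satisfies $|\widehat\mu(\zeta)|\lesssim(1+|\zeta|)^{-d+1/2}$ [St, Ch. VIII].

**(F2)** Let $m\ge0$ be a finite compactly supported measure on $\mathbb R^d$ with $|\widehat m(\xi)|\lesssim|\xi|^{-a}$ for some $a>0$. Then $h\mapsto\sup_k\int|h(\cdot+2^ku)|\,dm(u)$ is bounded on $L^q$ for $1<q\le\infty$ [DR].

**(F3)** Let $d\ge2$, let $A_r$ be the spherical mean of radius $r$ on $\mathbb R^d$, and put $A_*h=\sup_{r>0}A_r|h|$. Then $A_*$ is bounded on $L^4$. Moreover, there is $a>0$ such that
$$\big\|\sup_{r\ge r_0}|A_rh|\big\|_4\lesssim(\lambda r_0)^{-a}\|h\|_4\quad\text{if }\operatorname{supp}\widehat h\subset\{|\eta|\ge\lambda\}.$$
This follows, by scaling and summing geometric series, from the frequency-localized estimate for $1\le r\le2$. That estimate is due to Stein for $d\ge3$ and Bourgain for $d=2$; see [St, Ch. XI] and [Bo, MSS].

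**(F4)** Let $d=1$, and let $\mu$ be a curved measure on the unit circle or on the parabola $v=u^2$. Then for some $0<a\le1$ and all $f,g\in L^2$,
$$\|T_\mu(f,g)\|_1\lesssim\big\|(1+|\xi|)^{-a}\widehat f(\xi,\eta)\big\|_2\,\big\|(1+|\eta|)^{-a}\widehat g(\xi,\eta)\big\|_2 .\tag{2.2}$$
This is a case of [HL, Theorem 1.1]; see also [CDR] for the parabola and [BCS, Theorem 1.3] for the circle. The theorem in [HL] covers every analytic arc that does not lie on a line after replacing none, one or both coordinates by exponentials of them. Those exceptional curves are lines or monotone graphs. By analytic continuation they contain no arc of the circle or the parabola.

**(F5)** The operator $\mathcal H$ extends from Schwartz functions to a bounded map $L^q\times L^{q'}\to L^1$ for $1<q<\infty$ [CDR, Theorem 1].

**(F6)** For every $d\ge1$, the weak type $(1,1)$ inequality for $\mathcal M_{\rm lac}$ fails on $C_c^\infty\times C_c^\infty$ [LLWW, Theorem 1.1].

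## 3. Proof of Theorem 2

Put $K=\delta^{-1}\mathbf 1_{S(\delta)}$ and fix an integer $J\ge1$. We show that $[K]_{1,1}\lesssim\delta^{-3d/J}$. Constants in this section may depend on $S$ and $J$.

Increasing $\delta$ by a factor at most $2^J$, we may assume $\delta=R^{-J}$, where $R=2^N$ and $N$ is an integer. By (2.1) we may assume $N\ge1$. For $0\le j\le J$ put $\delta_j=R^{-j}$. Let $\mathcal D_j$ be the family of dyadic cubes in $\mathbb R^d$ of side $\delta_j$, and let $Q_j(x)\in\mathcal D_j$ be the cube containing $x$.

### Step 1. Smooth majorants

Choose a curved measure $\nu\ge0$ whose density is $1$ near $S$. Then $\nu(B(z,r))\gtrsim r^{2d-1}$ for $z\in S$ and $0<r\le1$.

Put $C_0=1+\sqrt{2d}$. Choose a Schwartz function $\phi\ge0$ on $\mathbb R^{2d}$ with $\phi\ge1$ on $B(0,C_0+1)$ and with $\widehat\phi$ supported in the unit ball. Let $\nu_j=\nu*\delta_j^{-2d}\phi(\cdot/\delta_j)$. The lower bound on $\nu$ and (F1) give
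$$\nu_j\gtrsim\delta_j^{-1}\mathbf 1_{S(C_0\delta_j)},\qquad|\widehat{\nu_j}(\zeta)|\lesssim(1+|\zeta|)^{-d+1/2}\,\mathbf 1_{\{|\zeta|\le1/\delta_j\}}.\tag{3.1}$$
In particular, $K\lesssim\nu_J$.

### Step 2. Localization and normalization

Let $f,g\ge0$ be test functions, and tile $\mathbb R^{2d}$ by unit cubes $P$. The function $T_K(f\mathbf 1_P,g\mathbf 1_{P'})$ vanishes unless $\operatorname{dist}(P,P')\lesssim1$. The square root is subadditive, and Cauchy–Schwarz gives
$$\sum_{\operatorname{dist}(P,P')\lesssim1}\|f\mathbf 1_P\|_1^{1/2}\|g\mathbf 1_{P'}\|_1^{1/2}\lesssim\|f\|_1^{1/2}\|g\|_1^{1/2}.$$
We may therefore assume that each of $f,g$ is supported in a unit cube and has integral $1$.

Put
$$F(y)=\int f(x,y)\,dx,\qquad G(x)=\int g(x,y)\,dy,\qquad \tilde f=\frac f{F(y)},\qquad\tilde g=\frac g{G(x)},$$
with the quotients set to $0$ where the denominators vanish. Define
$$d\omega=F(y)^{1/2}G(x)^{1/2}\,dx\,dy .$$
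By Cauchy–Schwarz, $\omega(\mathbb R^{2d})\le1$. A function of $y$ factors out of the first argument of $T_K$, and a function of $x$ factors out of the second. Hence
$$\int T_K(f,g)^{1/2}\,dx\,dy=\int T_K(\tilde f,\tilde g)^{1/2}\,d\omega.\tag{3.2}$$

### Step 3. Sorting by mass

Let $\Lambda=\{1,\frac12,\frac14,\dots,\delta\}$, which has $JN+1$ elements. For a cube $Q$, let $m(Q,y)$ be the least element of $\Lambda$ that is at least $\int_Q\tilde f(x,y)\,dx$.

Given $\mathbf m=(m_1,\dots,m_J)\in\Lambda^J$, put $m_0=1$ and define, for $1\le j\le J$,
$$f_j(x,y)=\tilde f(x,y)\,\mathbf 1\{m(Q_i(x),y)=m_i\text{ for all }1\le i\le j\}.$$
The functions $f_J$ sum to $\tilde f$ as $\mathbf m$ ranges over $\Lambda^J$. For every $y$ we have two properties.

**(P1)** If $0\le i\le j$ and $Q\in\mathcal D_i$, then $\int_Qf_j(x,y)\,dx\le m_i$.

**(P2)** If $f_J(x,y)>0$ and $m_j>\delta$, then $\int_{Q_j(x)}f_j(x',y)\,dx'>m_j/2$.

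For (P1) with $i\geq1$, either $f_j(\cdot,y)$ vanishes on $Q$ or $m(Q,y)=m_i$. The case $i=0$ is trivial. For (P2), the indicator defining $f_j(\cdot,y)$ is constant on $Q_j(x)$, so $f_j(\cdot,y)=\tilde f(\cdot,y)$ there. Now use $m_j/2\in\Lambda$ and the minimality of $m(Q_j(x),y)$.

Define $g_j$ in the same way from $\mathbf n\in\Lambda^J$, with $n_0=1$ and with the roles of $x$ and $y$ exchanged. Fix $\mathbf m,\mathbf n$ and put
$$\Theta_j=\Big(\frac{m_jn_j}{\delta_j}\Big)^{1/2},\qquad\Theta=\max_{0\le j\le J}\Theta_j\ \ge\ \Theta_0=1 .$$

### Step 4. The integral bound

We claim that
$$\int T_{\nu_j}(f_j,g_j)\,d\omega\lesssim R^d\,\Theta\qquad(1\le j\le J).\tag{3.3}$$
Let $\Phi=F(y)^{1/2}f_j$ and $\Psi=G(x)^{1/2}g_j$. Both are integrable. By Fourier inversion, the left side of (3.3) equals
$$\int\Phi(x',y)\Psi(x,y')\,\nu_j(x'-x,y'-y)\,dx\,dx'\,dy\,dy'=\int\widehat{\nu_j}(\xi,\eta)\,\widehat\Phi(-\xi,\eta)\,\widehat\Psi(\xi,-\eta)\,d\xi\,d\eta.\tag{3.4}$$

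For $0\le h\in L^1(\mathbb R^d)$, majorizing the indicator of a ball by a Gaussian gives
$$\int_{|\xi|\le1/\delta_i}|\widehat h|^2\lesssim\delta_i^{-d}\iint e^{-\pi|x-x'|^2/\delta_i^2}h(x)h(x')\,dx\,dx'\lesssim\delta_i^{-d}\|h\|_1\sup_{Q\in\mathcal D_i}\int_Qh .$$
Apply this to $h=f_j(\cdot,y)$, for which $\|h\|_1\le1$. Plancherel's theorem in $y$ and (P1) give, for $0\le i\le j$,
$$\int_{|\xi|\le1/\delta_i}\int_{\mathbb R^d}|\widehat\Phi(\xi,\eta)|^2\,d\eta\,d\xi\lesssim\delta_i^{-d}m_i\int F(y)\,dy=\delta_i^{-d}m_i .$$
In the same way, the integral of $|\widehat\Psi|^2$ over $\{|\eta|\le1/\delta_i\}$ is $\lesssim\delta_i^{-d}n_i$.

Write $\zeta=(\xi,\eta)$. Split the last integral in (3.4) into the ball $|\zeta|\le1$, indexed by $i=0$, and the shells $1/\delta_{i-1}<|\zeta|\le1/\delta_i$ for $1\le i\le j$. On the $i$th region, $|\widehat{\nu_j}|\lesssim R^d\delta_i^{d-1/2}$. By Cauchy–Schwarz, this region contributes at most a constant times
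$$R^d\delta_i^{d-1/2}\,\delta_i^{-d}(m_in_i)^{1/2}=R^d\Theta_i .$$
This proves (3.3).

### Step 5. The support bound

Let $\Omega=\{T_K(f_J,g_J)>0\}$. We claim that
$$\omega(\Omega)\lesssim R^d/\Theta.\tag{3.5}$$
This is clear if $\Theta=1$. Otherwise $\Theta=\Theta_j>1$ for some $j\ge1$. Then $m_jn_j>\delta_j\ge\delta$, so both $m_j$ and $n_j$ exceed $\delta$.

Let $(x,y)\in\Omega$. There is $(u,v)\in S(\delta)$ with $f_J(x+u,y)>0$ and $g_J(x,y+v)>0$. The cube
$$(Q_j(x+u)-x)\times(Q_j(y+v)-y)$$
contains $(u,v)$ and has diameter $\sqrt{2d}\,\delta_j$. It therefore lies in $S(C_0\delta_j)$. Integrating over this cube alone, (3.1) and (P2) give
$$T_{\nu_j}(f_j,g_j)(x,y)\gtrsim\delta_j^{-1}m_jn_j=\Theta^2 .$$
Now (3.5) follows from (3.3) and Chebyshev's inequality.

### Step 6. Conclusion

Use Cauchy–Schwarz, (3.5), and (3.3) with $j=J$:
$$\int T_K(f_J,g_J)^{1/2}d\omega\le\omega(\Omega)^{1/2}\Big(\int T_K(f_J,g_J)\,d\omega\Big)^{1/2}\lesssim R^d .$$
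Sum over the $(JN+1)^{2J}$ pairs $(\mathbf m,\mathbf n)$ and use (3.2). This gives
$$\|T_K(f,g)\|_{1/2}\lesssim(JN+1)^{4J}R^{2d}\lesssim R^{3d}=\delta^{-3d/J}.$$
Taking $J\ge3d/\varepsilon$ completes the proof. ∎

## 4. Decay at a single scale

Let $\mu$ be a curved measure with support $S$. A *resolution* of $\mu$ is a sequence of smooth functions $K_l$, $l\ge0$, such that
$$\operatorname{supp}K_l\subset S(C2^{-l}),\qquad|K_l|\le C2^l,\qquad|\nabla K_l|\le C4^l,$$
and $\sum_{l\le L}K_l\to\mu$ weakly as measures.

For test functions $f,g$, the map $(u,v)\mapsto f(\cdot+u,\cdot)\,g(\cdot,\cdot+v)$ is continuous into $L^1$. Hence $T_\mu(f,g)=\sum_lT_{K_l}(f,g)$, with convergence in $L^1$. By Fatou's lemma,
$$\|T_\mu(f,g)\|_p^p\le\sum_l\|T_{K_l}(f,g)\|_p^p\qquad(p\le1).\tag{4.1}$$

We say that $\mu$ has *decay at* $(p_1,p_2)$ if some resolution satisfies $[K_l]_{p_1,p_2}\lesssim2^{-\gamma l}$ for some $\gamma>0$. Put
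$$\Delta=\{(p_1,p_2):1<p_1,p_2<\infty,\ 1/p_1+1/p_2>1\}.$$

**Lemma 5.** Decay at $(2,2)$ implies decay at every pair in $\Delta$. Decay at $(1,4)$ implies decay at every pair in $\Delta$ and at every $(1,q)$ with $1<q<\infty$.

*Proof.* By Minkowski's inequality, $[K_l]_{1,\infty}$ and $[K_l]_{\infty,1}$ are at most $\|K_l\|_1\lesssim1$. By Theorem 2, and (2.1) for small $l$, we have $[K_l]_{1,1}\lesssim_\varepsilon2^{\varepsilon l}$. By interpolation, $[K_l]_{p_1,p_2}\lesssim_\varepsilon2^{\varepsilon l}$ for every $\varepsilon>0$ whenever $(1/p_1,1/p_2)$ lies in the closed triangle with vertices $(1,0),(0,1),(1,1)$.

In these coordinates, each claimed point is a convex combination of the given decay point, with positive weight, and a point of that triangle. Interpolate again and take $\varepsilon$ small. ∎

**Lemma 6.** A curved measure satisfying (2.2) has decay at $(2,2)$.

*Proof.* Let $\varphi\in C_c^\infty(\mathbb R^d)$ be even with integral $1$, and put $\varphi_l=2^{ld}\varphi(2^l\cdot)$. Let $\mu_l=\mu*(\varphi_l\otimes\varphi_l)$. Then $K_0=\mu_0$ and $K_l=\mu_l-\mu_{l-1}$ form a resolution. For $l\ge1$,
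$$T_{K_l}(f,g)=T_\mu\big((\varphi_l-\varphi_{l-1})*_1f,\ \varphi_l*_2g\big)+T_\mu\big(\varphi_{l-1}*_1f,\ (\varphi_l-\varphi_{l-1})*_2g\big).$$
We have $|\widehat{\varphi_l}(\xi)-\widehat{\varphi_{l-1}}(\xi)|\lesssim\min(1,2^{-l}|\xi|)\le(2^{-l}|\xi|)^a$. So (2.2) gives $[K_l]_{2,2}\lesssim2^{-al}$. ∎

**Lemma 7.** If $d\ge2$, then $\sigma$ has decay at $(1,4)$.

*Proof.* Take $\chi\in C_c^\infty(-\frac14,\frac14)$ with integral $1$. Put $\chi_l=2^l\chi(2^l\cdot)$, $\psi_0=\chi_0$, and $\psi_l=\chi_l-\chi_{l-1}$ for $l\ge1$. With the appropriate constant $c_d$, the functions $K_l(z)=c_d\psi_l(|z|^2-1)$ form a resolution of $\sigma$.

By (2.1) we may assume $l\ge4$ and $g\in C_c^\infty$. Let $A_r$ act in the $y$ variable. Polar coordinates in $v$ give
$$T_{K_l}(f,g)(x,y)=c_d'\int f(x+u,y)\,W_{1-|u|^2}g(x,y)\,du,$$
where
$$W_\tau g=\int_0^\infty\psi_l(s-\tau)\,s^{(d-2)/2}A_{\sqrt s}\,g\,ds .$$
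Since $d\geq2$, we have $|W_\tau g|\lesssim A_*g$ for all $\tau\le1$. Also $W_\tau g=0$ for $\tau<-2^{-l}$.

Put $\tau_0=2^{-l/4}$ and $U=\{u:1-\tau_0<|u|^2\le1+2^{-l}\}$. Then $|U|\lesssim\tau_0$, and
$$|T_{K_l}(f,g)|\lesssim(|f|*_1\mathbf 1_U)\,A_*g+(|f|*_1\mathbf 1_{B(0,1)})\sup_{\tau_0\le\tau\le1}|W_\tau g|.\tag{4.2}$$
By Hölder's inequality and (F3), the first term has $L^{4/5}$ quasinorm $\lesssim\tau_0\|f\|_1\|g\|_4$.

In the second term only $\tau_0/2\le s\le2$ occurs. Split $g=g^{\rm lo}+g^{\rm hi}$ by a smooth Fourier cutoff in $y$ at frequency $\lambda=2^{l/2}$. By (F3),
$$\big\|\sup_{\tau_0\le\tau\le1}|W_\tau g^{\rm hi}|\big\|_4\lesssim(\lambda\tau_0^{1/2})^{-a}\|g\|_4=2^{-3al/8}\|g\|_4 .$$
For $\tau_0/2\le s\le2$ we have
$$\big|\partial_s\big(s^{(d-2)/2}A_{\sqrt s}\,g^{\rm lo}\big)\big|\lesssim\tau_0^{-1}A_*\big(|g^{\rm lo}|+|\nabla_yg^{\rm lo}|\big).$$
The function $\psi_l$ has integral zero, bounded $L^1$ norm, and support in $[-2^{-l},2^{-l}]$. Therefore
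$$\big\|\sup_{\tau_0\le\tau\le1}|W_\tau g^{\rm lo}|\big\|_4\lesssim2^{-l}\tau_0^{-1}\lambda\|g\|_4=2^{-l/4}\|g\|_4 .$$
Hölder's inequality in (4.2) finishes the proof. ∎

Decay lets us exploit cancellation along the fibres.

**Lemma 8.** Suppose $\mu$ has decay at $(p_1,p_2)$ and $p\le1$. Let $b,\beta$ be test functions and let $s,s'\ge0$ be integers. Suppose that each $b(\cdot,y)$ has mean zero on every dyadic cube of side $2^{-s}$, and each $\beta(x,\cdot)$ has mean zero on every dyadic cube of side $2^{-s'}$. Then
$$\|T_\mu(b,\beta)\|_p\lesssim2^{-\gamma'\max(s,s')}\|b\|_{p_1}\|\beta\|_{p_2},$$
where $\gamma'>0$ depends only on $\mu,p_1,p_2$.

*Proof.* Assume $s\ge s'$; the other case is the same with the variables exchanged. Let $c(x')$ be the centre of the dyadic cube of side $2^{-s}$ containing $x'$. Then
$$T_{K_l}(b,\beta)(x,y)=\iint b(x',y)\beta(x,y')\big[K_l(x'-x,y'-y)-K_l(c(x')-x,y'-y)\big]dx'\,dy'.$$
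The bracket is $O(4^l2^{-s})$ and vanishes unless $|x'-x|+|y'-y|\lesssim1$. By (2.1),
$$\|T_{K_l}(b,\beta)\|_p\lesssim4^l2^{-s}\|b\|_{p_1}\|\beta\|_{p_2}.$$
In (4.1), use this bound for $l\le s/4$ and the decay bound for $l>s/4$. ∎

## 5. Summing over the scales

Fix a curved measure $\mu$ and an integer $\kappa\ge1$. Put
$$T_k(f,g)(x,y)=\int f(x+2^ku,y)\,g(x,y+2^{\kappa k}v)\,d\mu(u,v).$$

### 5.1. The fibrewise decomposition

Suppose $\mu$ has decay at $(p_1,p_2)$, where $p_1,p_2<\infty$ and $p\le1$. Let $f,g$ be test functions, and write
$$\mathcal N=\|f\|_{p_1}^{p_1}+\|g\|_{p_2}^{p_2}.$$

For each $y$, select the maximal dyadic cubes on which the mean of $|f(\cdot,y)|^{p_1}$ exceeds $1$. Let $Y_Q$ be the Borel set of $y$ for which $Q$ is selected. Define
$$b_Q(x,y)=\mathbf 1_Q(x)\mathbf 1_{Y_Q}(y)\Big(f(x,y)-\frac1{|Q|}\int_Qf(x',y)\,dx'\Big).$$
Let $b_i$ be the sum of the $b_Q$ over cubes of side $2^i$; this sum is finite. Put $b=\sum_ib_i$ and $f^\circ=f-b$. All of these are test functions. The usual Calderón–Zygmund estimates, integrated in $y$, give
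$$\|f^\circ\|_\infty\le2^d,\qquad\|f^\circ\|_{p_1}\le\|f\|_{p_1},\qquad\sum_i\|b_i\|_{p_1}^{p_1}=\|b\|_{p_1}^{p_1}\lesssim\mathcal N,\qquad\sum_Q|Q||Y_Q|\le\mathcal N .$$
Decompose $g=g^\circ+\beta$, with $\beta=\sum_j\beta_j$, in the same way in the $y$ variable, using the exponent $p_2$.

Let $X$ be the union of the sets $(C_1Q)\times Y_Q$ and of the corresponding sets for $g$. Here $C_1\ge3$ is a large constant depending on $\operatorname{supp}\mu$. Then $|X|\lesssim\mathcal N$. We claim that
$$\int_{X^c}\Sigma^p\lesssim\mathcal N,\qquad\text{where }\ \Sigma=\sum_{k,i,j}|T_k(b_i,\beta_j)|.\tag{5.1}$$

Outside $X$, the term $T_k(b_i,\beta_j)$ vanishes unless $i<k$ and $j<\kappa k$. Write $i=k-s$ and $j=\kappa k-s'$. Rescale by $(x,y)\mapsto(2^kx,2^{\kappa k}y)$ and apply Lemma 8. The Jacobian factors cancel because $1/p=1/p_1+1/p_2$. Since $p\le1$, we get
$$\int_{X^c}\Sigma^p\lesssim\sum_{s,s'\ge1}2^{-\gamma'p\max(s,s')}\sum_k\|b_{k-s}\|_{p_1}^p\|\beta_{\kappa k-s'}\|_{p_2}^p .$$
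By Young's inequality $A^pB^p\le A^{p_1}+B^{p_2}$, the inner sum is $\lesssim\mathcal N$. This proves (5.1).

### 5.2. Maximal operators

For $\mu\ge0$, put $M(f,g)=\sup_kT_k(|f|,|g|)$, $M_1f=M(f,1)$ and $M_2g=M(1,g)$. Apply (F1) and (F2) to the two marginals of $\mu$. This shows that $M_1$ and $M_2$ are bounded on $L^q$ for $1<q\le\infty$.

**Proposition 9.** Let $\mu\ge0$ be a curved measure.

(i) Suppose $\mu$ has decay at $(p_1,p_2)$, where $p_1,p_2<\infty$ and $p\le1$. Suppose also that $M_i:L^{p_i}\to L^{p_i,\infty}$ is bounded for $i=1,2$. Then $M$ is of weak type $(p_1,p_2)$.

(ii) If $\mu$ has decay at every pair in $\Delta$, then $M$ is of strong type $(q_1,q_2)$ for all $1<q_1,q_2\le\infty$.

*Proof.* (i) Let $f,g\ge0$. Since $T_k(f,g)=T_k(f^\circ,g)+T_k(b,g^\circ)+T_k(b,\beta)$, we have
$$M(f,g)\le2^dM_2g+2^dM_1b+\Sigma\quad\text{a.e.}$$
The hypothesis, (5.1) and $|X|\lesssim\mathcal N$ give $|\{M(f,g)>3\}|\lesssim\mathcal N$. Applying this to $\alpha^{-p/p_1}f$ and $\alpha^{-p/p_2}g$ yields
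$$|\{M(f,g)>3\alpha\}|\lesssim\alpha^{-p}\big(\|f\|_{p_1}^{p_1}+\|g\|_{p_2}^{p_2}\big)\qquad(\alpha>0).\tag{5.2}$$
For $f,g$ of norm one, this is the weak-type inequality.

(ii) If one exponent is infinite, use the bound for $M_1$ or $M_2$. Otherwise choose $t>1$ slightly smaller than $\min(q_1,q_2)$. Then $(p_1,p_2)=(q_1/t,q_2/t)$ lies in $\Delta$, so (5.2) holds.

Let $f^\alpha=f\mathbf 1_{\{f>\alpha^{p/p_1}\}}$ and $g^\alpha=g\mathbf 1_{\{g>\alpha^{p/p_2}\}}$. Normalizing $\mu$ to have mass one, we have
$$M(f,g)\le\alpha+\alpha^{p/p_2}M_1f^\alpha+\alpha^{p/p_1}M_2g^\alpha+M(f^\alpha,g^\alpha).$$
Hence
$$|\{M(f,g)>6\alpha\}|\lesssim\alpha^{-p}\big(\|f^\alpha\|_{p_1}^{p_1}+\|g^\alpha\|_{p_2}^{p_2}\big).$$
Integrating against $\alpha^{tp-1}d\alpha$ gives $\|M(f,g)\|_{tp}^{tp}\lesssim\|f\|_{q_1}^{q_1}+\|g\|_{q_2}^{q_2}$. The claim follows by homogeneity. ∎

By Lemmas 5 and 6, part (ii) applies to every nonnegative curved measure that satisfies (2.2).

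### 5.3. The positive parts of Theorem 1

Take $\mu=\sigma$ and $\kappa=1$. Then $\sigma$ has decay throughout $\Delta$. For $d=1$ this follows from (F4) and Lemmas 5 and 6. For $d\ge2$ it follows from Lemmas 5 and 7. Proposition 9(ii) gives strong type for all $p_1,p_2>1$.

Each marginal of $\sigma$ has density
$$w(u)=c\,(1-|u|^2)^{(d-2)/2}\,\mathbf 1_{\{|u|<1\}}.\tag{5.3}$$
We check that $M_1$ and $M_2$ map $L^1$ to $L^{1,\infty}$. For $d\ge2$, they are dominated by Hardy–Littlewood maximal functions in $x$ and in $y$. For $d=1$, we have $\|w(\cdot-h)-w\|_1\lesssim|h|^{1/2}$. With $w_k=2^{-k}w(2^{-k}\cdot)$, it follows that
$$\sum_k\int_{|x|>2|h|}|w_k(x-h)-w_k(x)|\,dx\lesssim\sum_{2^k\ge|h|}(2^{-k}|h|)^{1/2}\lesssim1 .$$
This is Hörmander's condition, so the vector-valued Calderón–Zygmund theorem gives the weak $L^1$ bound.

Thus $\mathfrak M_{\rm lac}$ is of weak types $(1,\infty)$ and $(\infty,1)$ in every dimension.

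If $d\ge2$ and $1<q<\infty$, Lemmas 5 and 7 give decay at $(1,q)$. Proposition 9(i) then gives weak type $(1,q)$. Weak type $(q,1)$ follows by symmetry.

### 5.4. Proof of Theorem 3

Let $d=1$ and $\kappa=2$. Choose an even smooth $\rho\ge0$, supported in $\frac12\le|t|\le2$, with $\sum_k\rho(2^{-k}t)=1$ for $t\neq0$. Consider the images of $\rho(t)\,dt$ and $\rho(t)\,dt/t$ under $t\mapsto(t,t^2)$. Both are curved measures. By (F4) and Lemmas 5 and 6, both have decay throughout $\Delta$.

For the first measure, $\mathcal P\lesssim M$ pointwise. Proposition 9(ii) proves the assertion about $\mathcal P$.

Now let $\mu$ be the second measure. Define $\mathcal H$ on test functions by (F5); mollification shows that the extensions for different $q$ agree. Let $(p_1,p_2)\in\Delta$ and decompose $f,g$ as in Section 5.1. Since $p_2'>p_1$ and $|f^\circ|\le2$ a.e., (F5) gives
$$\|\mathcal H(f^\circ,g)\|_1\lesssim\|f^\circ\|_{p_2'}\|g\|_{p_2}\le\|f^\circ\|_{p_2'}^{p_2'}+\|g\|_{p_2}^{p_2}\lesssim\mathcal N .$$
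In the same way, $\|\mathcal H(b,g^\circ)\|_1\lesssim\mathcal N$.

We next show that $|\mathcal H(b,\beta)|\le\Sigma$ a.e. outside $X$. By approximation in $L^2$, bounded functions of $y$ factor out of the first argument of $\mathcal H$. So $\mathcal H(b_Q,\beta)$ vanishes a.e. where $y\notin Y_Q$, as does every $T_k(b_Q,\beta)$. Where $x\notin\overline Q$, mollification shows that $\mathcal H(b_Q,\beta)$ is given a.e. by its absolutely convergent integral. Consequently
$$\mathcal H(b_Q,\beta)=\sum_kT_k(b_Q,\beta)\quad\text{a.e. on }X^c.$$
Since $\sum_ib_i$ converges in $L^2$, we have $\mathcal H(b,\beta)=\sum_i\mathcal H(b_i,\beta)$ in $L^1$. The claimed bound by $\Sigma$ follows.

Together with (5.1), this proves
$$|\{|\mathcal H(f,g)|>3\}|\lesssim\|f\|_{p_1}^{p_1}+\|g\|_{p_2}^{p_2}\quad\text{for every }(p_1,p_2)\in\Delta.\tag{5.4}$$

It remains to pass to strong type. Fix $(p_1,p_2)\in\Delta$ and choose $\varepsilon>0$ so that all four pairs $(p_1\pm\varepsilon,p_2\pm\varepsilon)$ lie in $\Delta$. Put $\Upsilon_i(s)=\min(s^{p_i-\varepsilon},s^{p_i+\varepsilon})$. Split each function at height $1$ and apply (5.4) to the four resulting terms:
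$$|\{|\mathcal H(f,g)|>12\}|\lesssim\int\Upsilon_1(|f|)+\int\Upsilon_2(|g|).$$
Apply this to $\alpha^{-p/p_1}f$ and $\alpha^{-p/p_2}g$, and integrate against $\alpha^{p-1}d\alpha$. Since $\int_0^\infty\Upsilon_i(s\alpha^{-p/p_i})\alpha^{p-1}d\alpha=Cs^{p_i}$, we obtain
$$\|\mathcal H(f,g)\|_p^p\lesssim\|f\|_{p_1}^{p_1}+\|g\|_{p_2}^{p_2}.$$
By homogeneity, $\mathcal H$ is of strong type throughout $\Delta$. The range $1\le p<2$ is [CDR, Theorem 1]. ∎

## 6. Transference and counterexamples

### 6.1. Corollary 4 and the pair $(1,1)$

Let $\phi,\psi$ be test functions on $\mathbb R^d$, and let $B=[-R,R]^d$. Put
$$f(x,y)=\phi(x+y)\mathbf 1_B(y),\qquad g(x,y)=\psi(x+y)\mathbf 1_B(x).$$
Then $\|f\|_{p_1}\|g\|_{p_2}=|B|^{1/p}\|\phi\|_{p_1}\|\psi\|_{p_2}$, and
$$\mathfrak M_{\rm lac}(f,g)(x,y)=\mathbf 1_B(x)\mathbf 1_B(y)\,\mathcal M_{\rm lac}(\phi,\psi)(x+y).$$
For measurable $E\subset\mathbb R^d$, as $R\to\infty$,
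$$\frac{|\{(x,y)\in B\times B:x+y\in E\}|}{|B|}=\int_E\prod_{i=1}^d\Big(1-\frac{|w_i|}{2R}\Big)_+dw\ \longrightarrow\ |E| .$$
So every weak-type or strong-type bound for $\mathfrak M_{\rm lac}$ implies the same bound for $\mathcal M_{\rm lac}$. Corollary 4 follows from Section 5.3. By (F6), $\mathfrak M_{\rm lac}$ is not of weak type $(1,1)$. This completes Theorem 1(b).

### 6.2. Strong type $(1,q)$ fails

Let $1\le q\le\infty$, $1/p=1+1/q$ and $R\ge2$. Take
$$f=\mathbf 1_{\{|x|\le1,\ |y|\le R\}},\qquad g=|x|^{-d/q}\,\mathbf 1_{\{1\le|x|\le R,\ |y|\le9R\}} .$$
For $1\le|x|\le R$ and $|y|\le R$, choose $t=2^k\in[4|x|,8|x|)$. The ball $\{u:|x+tu|\le1\}$ has radius $1/t$ and lies in $\{|u|\le\frac12\}$. By (5.3),
$$\mathfrak A_t(f,g)(x,y)\gtrsim|x|^{-d/q}\,t^{-d}\approx|x|^{-d/p}.$$
Thus $\|\mathfrak M_{\rm lac}(f,g)\|_p\gtrsim R^{d/p}(\log R)^{1/p}$, whereas $\|f\|_1\|g\|_q\approx R^{d/p}(\log R)^{1/q}$. The ratio is unbounded as $R\to\infty$. By symmetry, this completes Theorem 1(a).

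### 6.3. Weak type $(1,q)$ fails for $d=1$ and $q<\infty$

Write $\|\cdot\|_{\mathbb T}$ for the distance to $\mathbb Z$. Let $L\ge4$ be an integer and put $N=2^{L+4}$. Consider points $a_j\in[\frac jN,\frac{j+1}N)$ for $0\le j<2N$.

For $0<x<1$ and $1\le k\le L$, put
$$I_k(x)=\{j:2^{-k-2}\le a_j-x<2^{-k-1}\}.$$
These sets are disjoint for different $k$, and $\#I_k(x)\ge2^{-k-2}N-1\ge2^{-k-3}N$. For $j\in I_k(x)$, let
$$s_j(x)=\sqrt{4^{-k}-(a_j-x)^2}.$$

Fix $x$. For almost every choice of $(a_j)$, the numbers $1$ and $s_j(x)$, $j\in\bigcup_kI_k(x)$, are linearly independent over $\mathbb Q$. Indeed, once the index sets are specified, each of the countably many possible relations determines one $a_j$ from the others. By Fubini, we can fix $(a_j)$ so that independence holds for almost every $x\in(0,1)$.

For such $x$, Kronecker's theorem gives a least positive integer $n(x)$ with
$$\|n(x)s_j(x)-k/L\|_{\mathbb T}<1/L\qquad\text{for all }1\le k\le L,\ j\in I_k(x).$$
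The function $n$ is Borel. Set $n=1$ on the exceptional null set. Define
$$g=\mathbf 1_{\{0<x<1,\ 0<y<2,\ \|n(x)y\|_{\mathbb T}<2/L\}},\qquad f_\varepsilon(x,y)=\frac{\mathbf 1_{(0,1)}(y)}{2\varepsilon N}\sum_j\mathbf 1_{\{|x-a_j|<\varepsilon\}} .$$
Then $\|g\|_q^q\le8/L$ and $\|f_\varepsilon\|_1=2$.

Take a nonexceptional $x$ and any $y\in(0,1)$. Choose $k\in\{1,\dots,L\}$ with $\|n(x)y+k/L\|_{\mathbb T}\le1/L$. For every $j\in I_k(x)$ we then have $\|n(x)(y+s_j(x))\|_{\mathbb T}<2/L$. So $g(x,\cdot)=1$ in a neighbourhood of $y+s_j(x)$.

Put $t=2^{-k}$ and integrate over the upper half-circle. For all sufficiently small $\varepsilon$, depending on $(x,y)$,
$$\mathfrak A_t(f_\varepsilon,g)(x,y)\ge\frac1{2\pi}\int_{-t}^t\frac{f_\varepsilon(x+u,y)\,g(x,y+\sqrt{t^2-u^2})}{\sqrt{t^2-u^2}}\,du\ge\frac{\#I_k(x)}{2\pi tN}\ge\frac1{16\pi}.$$
By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\big|\{\mathfrak M_{\rm lac}(f_\varepsilon,g)\ge1/(16\pi)\}\big|\ge1 .$$
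Weak type $(1,q)$ would therefore imply $1\lesssim L^{-1/q}$ for all $L$, which is false. By symmetry, this completes Theorem 1(c). ∎
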